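# Global-in-time Large Solutions of Inhomogeneous Incompressible MHD Equations in a Strong Magnetic Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** For fluids of constant density, a strong background magnetic field is known to produce global solutions of the magnetohydrodynamic (MHD) equations from large data. We prove this for three-dimensional viscous resistive fluids of variable density. The velocity, the magnetic perturbation and the variation of the density may all be arbitrarily large, and the density need not converge at infinity. The main tool is a bilinear estimate along individual field lines, which gives the nonlinear interaction a two-dimensional scaling. We also identify the small Alfvén number limit, and show that no $H^1$ bound can be uniform in the field strength.

## 1. Introduction

An inhomogeneous incompressible conducting fluid in $\mathbb R^3$ obeys

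$$
\begin{cases}
\rho_t+u\cdot\nabla\rho=0,\\
\rho(u_t+u\cdot\nabla u)-\mu\Delta u+\nabla p=B\cdot\nabla B,\\
B_t+u\cdot\nabla B-\nu\Delta B=B\cdot\nabla u,\\
\operatorname{div}u=\operatorname{div}B=0 .
\end{cases}\tag{1.1}
$$

Here $\rho$ is the density, $u$ the velocity, $B$ the magnetic field and $p$ the total pressure. The viscosity $\mu$ and the resistivity $\nu$ are positive constants.

### 1.1. Motivation

Write $B=\varepsilon^{-1}\mathbf e^1+H$, where $\mathbf e^1=(1,0,0)$ and $\varepsilon>0$ is the *Alfvén number*. The Cauchy problem becomes

$$
\begin{cases}
\rho_t+u\cdot\nabla\rho=0,\\
\rho(u_t+u\cdot\nabla u)-\mu\Delta u+\nabla p=(\varepsilon^{-1}\mathbf e^1+H)\cdot\nabla H,\\
H_t+u\cdot\nabla H-\nu\Delta H=(\varepsilon^{-1}\mathbf e^1+H)\cdot\nabla u,\\
\operatorname{div}u=\operatorname{div}H=0,\qquad (\rho,u,H)|_{t=0}=(\rho^0,u^0,H^0).
\end{cases}\tag{1.2}
$$

System (1.1) has global weak solutions [10], local strong solutions [7], and global strong solutions in two dimensions [14]. In three dimensions, global well-posedness is known when $(u,B)$ is small in a critical space. Abidi–Paicu [2] treated nearly constant densities, and Li–Ni–Shou [18] and Abidi–Gui–Zhang [1] allowed large density variations. Some data with one large component are also admissible [24]. For the Navier–Stokes system with viscosity $\rho^\alpha$, $\alpha>1$, large velocities are allowed if the density is large [13].

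Kraichnan [17] argued that a strong field weakens the nonlinearity, because only Alfvén waves moving in opposite directions interact, and they separate quickly. This leads to the following statement.

**Assertion 1.1.** *For arbitrary regular initial data, problem (1.2) has a global strong solution once $\varepsilon$ is small enough.*

Bardos–Sulem–Sulem [3] proved it for ideal fluids of constant density; see [6, 11, 23] for later stability results. The table gives a rough summary of what is known.

| Density | Dissipation | Assertion 1.1 is proved in |
|---|---|---|
| constant | $\mu=\nu=0$ | [3] |
| constant | $\mu>0$, $\nu=0$ | [25] (planar), [15] (periodic) |
| constant | $\mu=\nu>0$ | Cai–Cui–Jiang–Liu [5] |
| constant | $\mu,\nu>0$ | Jiang–Ren–Zhou [16] |
| variable | $\mu,\nu>0$ | Theorem 2.1 below |

As far as we know, the last case was open. Kraichnan's argument does not carry over to it directly. The Alfvén speed $\varepsilon^{-1}\rho^{-1/2}$ now depends on position. Its variation along a field line reflects waves, so the two families need not separate. Its variation across field lines creates large gradients, which is the phase mixing of Heyvaerts–Priest [12]. Both effects occur at rate $\varepsilon^{-1}$, and both involve $\nabla\rho$, which is itself transported by the unknown flow.

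### 1.2. Reformulation

Set
$$U:=(u,H),\qquad V:=(v,h):=\varepsilon U_t,\qquad \dot u:=u_t+u\cdot\nabla u .$$
Both $(\phi,\psi)=U$ and $(\phi,\psi)=V$ are divergence-free solutions of

$$
\rho\phi_t=\varepsilon^{-1}\partial_1\psi+\mu\Delta\phi-\nabla\pi+F_1,\qquad
\psi_t=\varepsilon^{-1}\partial_1\phi+\nu\Delta\psi+F_2. \tag{1.3}
$$

For $U$ we have $\pi=p$, $F_1=H\cdot\nabla H-\rho u\cdot\nabla u$ and $F_2=H\cdot\nabla u-u\cdot\nabla H$. For $V$ we have $\pi=\varepsilon p_t$ and

$$
\begin{aligned}
F_1&=H\cdot\nabla h+h\cdot\nabla H-\rho(u\cdot\nabla v+v\cdot\nabla u)+\varepsilon(u\cdot\nabla\rho)\dot u,\\
F_2&=H\cdot\nabla v+h\cdot\nabla u-u\cdot\nabla h-v\cdot\nabla H .
\end{aligned}\tag{1.4}
$$

Let $\mathbb P$ be the Leray projector, and let $\mathcal AU:=(\mu\Delta u+\varepsilon^{-1}\partial_1H,\ \nu\Delta H+\varepsilon^{-1}\partial_1u)$. Then

$$
\mathcal AU=\big(\mathbb P(\rho\dot u-H\cdot\nabla H),\ H_t+u\cdot\nabla H-H\cdot\nabla u\big).\tag{1.5}
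$$

Finally, put $a:=\sqrt\rho$ and $c:=1/a$. The Elsässer variables $z^\pm:=au\pm H$ and $Z^\pm:=av\pm h$ satisfy

$$
2(\rho v_iu_j-h_iH_j)=Z_i^-z_j^++Z_i^+z_j^-,\qquad
2a(v_iH_j-h_iu_j)=Z_i^-z_j^+-Z_i^+z_j^- .\tag{1.6}
$$

## 2. Main results

We use the following notation.

(1) Basic notation: $x=(x_1,x_\perp)$ and $\int:=\int_{\mathbb R^3}\mathrm dx$. We write $A\lesssim A'$ if $A\le CA'$ with $C$ depending only on $\mu$, $\nu$ and the number $K$ in (2.5). The symbols $\lesssim_M$ and $C_M$ allow a further dependence on $M$. No such constant depends on $\varepsilon$.

(2) Norms: $\|\cdot\|:=\|\cdot\|_{L^2(\mathbb R^3)}$, $\|\cdot\|_\infty:=\|\cdot\|_{L^\infty(\mathbb R^3)}$, and
$$
\|f\|_{(q)}:=\big\|\,\|f\|_{L^2(\mathrm dx_1)}\big\|_{L^q(\mathrm dx_\perp)},\qquad
\|f\|_*:=\big\|\,\|f\|_{L^\infty(\mathrm dx_\perp)}\big\|_{L^2(\mathrm dx_1)} .
$$

(3) Standard inequalities:

$$\|f\|_{(q)}\lesssim\|f\|^{2/q}\|\nabla f\|^{1-2/q}\ \ (q=4,6),\qquad \|f\|_{(\infty)}\le\|f\|_*\lesssim\|f\|^{1/2}\|\nabla^2f\|^{1/2},\tag{2.1}$$

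$$\|f\|_\infty+\|\nabla f\|_{L^3}\lesssim\|\nabla f\|^{1/2}\|\nabla^2f\|^{1/2},\tag{2.2}$$

$$\|f\|_{L^3}\lesssim\|f\|^{1/2}\|\partial_1f\|^{1/6}\|\nabla f\|^{1/3},\tag{2.3}$$

$$\int|f||g|^2\lesssim\|f\|^{1/2}\|\partial_1f\|^{1/2}\|g\|\|\nabla g\| .\tag{2.4}$$

Here (2.1) and (2.4) follow from planar Gagliardo–Nirenberg inequalities and $\sup_{x_1}\|f(x_1,\cdot)\|_{L^2}^2\le2\|f\|\|\partial_1f\|$. Inequality (2.3) follows from $\|f\|_{L^6}\lesssim\prod_i\|\partial_if\|^{1/3}$.

### 2.1. Global solutions

We call a solution of (1.2) *strong* if, on every bounded time interval, $\rho$ is Lipschitz and lies between positive constants, and
$$U\in L^\infty H^2\cap L^2H^3,\qquad U_t\in L^\infty L^2\cap L^2H^1,\qquad \nabla p\in L^\infty L^2 .$$

**Theorem 2.1.** *Let $\mu,\nu>0$ and $K\ge1$. There is $\varepsilon_0=\varepsilon_0(\mu,\nu,K)>0$ with the following property. Suppose that $0<\varepsilon\le\varepsilon_0$, that $u^0$ and $H^0$ are divergence-free, and that*

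$$
K^{-1}\le\rho^0\le K,\qquad \|\nabla\rho^0\|_\infty+\|\nabla^2\rho^0\|_{L^3+L^\infty}+\|(u^0,H^0)\|_{H^2}\le K .\tag{2.5}
$$

*Then (1.2) has a unique global strong solution, and*

$$
\sup_{t\ge0}\|(U,\partial_1U,\varepsilon U_t)\|^2+\int_0^\infty\|\nabla(U,\varepsilon U_t)\|^2\,\mathrm dt\lesssim1,\qquad \sup_{t\ge0}\|\nabla^2U\|\lesssim\varepsilon^{-10/13}.\tag{2.6}
$$

**Remark 2.1.** Every density with a positive lower bound in $W^{2,\infty}$ or in $1+H^3$ is admissible. This includes flux tubes $\rho^0(x_\perp)$, layered media and periodic media of any contrast. No symmetry, spectral or non-trapping condition is imposed. Vacuum and discontinuous densities are not covered. Our threshold $\varepsilon_0$ is also much smaller than the polynomial one found in [16] for constant density.

We outline the proof. Spatial derivatives of (1.2) produce commutators of size $\varepsilon^{-1}\nabla\rho$. We therefore estimate $V=\varepsilon U_t$, a device used by Métivier–Schochet [19] for the low Mach number limit. In our problem $V$ controls only the derivative along the field. By (1.6), its energy estimate reduces to an $L^2_{t,x}$ bound for the products $|z^\pm||Z^\mp|$.

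For this we use the div-curl lemma of Wang–Zhou [22]. Jiang–Ren–Zhou [16] applied that lemma to integrals over the planes $x_1=\mathrm{const}$, and showed that such products are small when the density is constant. We apply it on each line $x_\perp=\mathrm{const}$. The errors caused by $\nabla\rho$ carry no power of $\varepsilon$, but they are modelled on
$$
\int\!\!\int_{\mathbb R^2}\|U\|_{L^2(\mathrm dx_1)}^2\|V\|^2_{L^2(\mathrm dx_1)}\,\mathrm dx_\perp\mathrm dt .
$$
This expression has the scaling of the two-dimensional Navier–Stokes equations, so it can be absorbed for data of any size.

It remains to keep $\nabla\rho$ bounded without a uniform bound for $\nabla u$ in $L^1_tL^\infty$. We show that $u$ is the material derivative of a small corrector, up to a small remainder. Correctors of this kind are familiar from the theory of fast singular limits [20].

### 2.2. Small Alfvén number limit

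The waves oscillate too fast to move the fluid.

**Theorem 2.2.** *The solution in Theorem 2.1 satisfies, for $0\le t\le\varepsilon^{-3}$,*

$$
\|\nabla\rho(t)\|_\infty\lesssim1,\qquad
\|\rho(t)-\rho^0\|_\infty+\Big\|\int_0^tU\,\mathrm ds\Big\|_\infty\lesssim\varepsilon^{1/2}|\ln\varepsilon|^3 .\tag{2.7}
$$

*In particular, $U\rightharpoonup0$ in $L^2(0,T;H^1)$ as $\varepsilon\to0$, for every finite $T$.*

For constant density, the $H^m$ norms are bounded uniformly in $\varepsilon$ [5, 16]. Here $\partial_1U$ cannot be replaced by $\nabla U$ in (2.6).

**Theorem 2.3.** *There are smooth data satisfying (2.5), independent of $\varepsilon$, for which $\sup_{t\ge0}\|\nabla u(t)\|\to\infty$ as $\varepsilon\to0$.*

Sections 3, 4 and 5 prove these three theorems in turn.

## 3. Proof of Theorem 2.1

Until Section 3.7 we assume, besides (2.5), that $\rho^0-1,U^0\in H^\infty$. Proposition B.1 gives a smooth solution on a maximal interval $[0,T^*)$. It satisfies $K^{-1}\le\rho\le K$, and the energy identity gives

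$$
\sup_t\|U\|^2+\int_0^{T^*}\|\nabla U\|^2\,\mathrm dt\lesssim1 .\tag{3.1}
$$

### 3.1. A priori assumptions and basic estimates

Let $\ell:=|\ln\varepsilon|\ge1$, $\eta:=\varepsilon^3$ and $\Lambda:=\varepsilon^{-5/13}$. The exponent $5/13$ is chosen so that

$$
\varepsilon\Lambda^{5/2}=\varepsilon^{1/26},\qquad \varepsilon^{1/2}\Lambda^{7/6}=\varepsilon^{2/39},\qquad \varepsilon^{-1}\Lambda^{-8/3}=\varepsilon^{1/39}\tag{3.2}
$$

are all small. For a time interval $I$, define
$$
\mathcal E(I):=\sup_I\|V\|^2+\int_I\|\nabla V\|^2\,\mathrm dt,\qquad \beta(I):=\Big(\int_I\|\nabla U\|^2\,\mathrm dt\Big)^{1/2}.
$$

Let $M\ge1$, $T<T^*$ and $T\le\eta^{-1}$. In Sections 3.1–3.5 we assume that, on $[0,T]$,

$$\mathcal E([0,T])\le M^2,\tag{3.3}$$

$$\sup_{[0,T]}\|\nabla^2U\|^2+\int_0^T\|\nabla^3U\|^2\,\mathrm dt\le\Lambda^4,\tag{3.4}$$

$$\|\nabla\rho\|_\infty\le4K,\qquad\|\nabla^2\rho\|_{L^3+L^\infty}\le\ell^2\Lambda^{1/3}.\tag{3.5}$$

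We shall improve each of these bounds. Put
$$D_0:=\|\nabla U\|+\Lambda^{-2}\|\nabla^3U\|,\qquad D:=D_0+\|\nabla V\|+\eta^{1/2}.$$
Then $\int_0^TD_0^2\,\mathrm dt\lesssim1$ and $\int_0^TD^2\,\mathrm dt\lesssim M^2$.

**Lemma 3.1.** *On $[0,T]$ we have*

$$\|\nabla U\|+\|U\|_*\lesssim\Lambda,\qquad\|U\|_\infty+\|\nabla U\|_{L^3}\lesssim\Lambda^{3/2},\qquad\|\nabla^2U\|\le\Lambda D_0,\tag{3.6}$$

$$\|V\|\lesssim D_0,\qquad\|\partial_1U\|\lesssim M,\qquad\|\partial_1\nabla U\|+\varepsilon\|\dot u\|_{H^1}\lesssim D,\tag{3.7}$$

$$\|U\|_{L^3}\lesssim M\Lambda^{1/3},\qquad\|\nabla U\|_{L^3}\lesssim\Lambda^{1/3}D,\tag{3.8}$$

$$\|U\|_\infty+\|U\|_*\lesssim\ell D,\qquad\|\nabla U\|_*\lesssim\Lambda D,\qquad\|\nabla U\|_\infty\lesssim\ell\Lambda D.\tag{3.9}$$

*Proof.* The bounds (3.6) follow from (3.1), (3.4), (2.1), (2.2) and interpolation.

Let $Q$ be any of $u\cdot\nabla u$, $u\cdot\nabla H$, $H\cdot\nabla u$, $H\cdot\nabla H$. By (3.6),
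$$\|Q\|\lesssim\Lambda^{3/2}\|\nabla U\|,\qquad\|\nabla Q\|\lesssim\Lambda^{3/2}\|\nabla^2U\|.$$
Hence $\varepsilon\|Q\|\lesssim1$ and $\varepsilon\|Q\|_{H^1}\lesssim D_0$. Testing (1.5) with $\varepsilon V$ gives

$$\|V\|\lesssim\|\nabla U\|+\varepsilon\|\nabla^2U\|+\varepsilon\sum_Q\|Q\|,\tag{3.10}$$

and so $\|V\|\lesssim D_0$. Since $\varepsilon\dot u=v+\varepsilon u\cdot\nabla u$, we obtain $\varepsilon\|\dot u\|_{H^1}\lesssim D$. Now solve (1.5) for $\partial_1U$. Using $\varepsilon\Lambda^2\le1$ and $\|\rho f\|_{H^1}\lesssim\|f\|_{H^1}$, we get the rest of (3.7). Then (3.8) follows from (2.3).

For (3.9), let $U_\lambda$, $\lambda\in2^{\mathbb Z}$, be the Littlewood–Paley pieces of $U$. With $b_\lambda:=\min\{1,\Lambda^2\lambda^{-2}\}$ we have $\|\nabla U_\lambda\|\lesssim b_\lambda D$. Bernstein's inequalities in $x_\perp$ and in $x$ give
$$
\|U_\lambda\|_*\lesssim\lambda\|U_\lambda\|\lesssim\min\{\lambda,b_\lambda D\},
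$$
$$
\|U_\lambda\|_\infty\lesssim\min\big\{\lambda\|U_\lambda\|^{1/2}\|\partial_1U_\lambda\|^{1/2},\ \lambda^{3/2}\|U_\lambda\|\big\}\lesssim\min\{b_\lambda^{1/2},\lambda^{1/2}b_\lambda\}D .
$$
A derivative costs a factor $\lambda$. Sum over $\lambda$, using $\eta^{1/2}\le D$ and the fact that $[\eta^{1/2},\Lambda^2]$ contains $O(\ell)$ dyadic numbers. This gives (3.9). ∎

### 3.2. A bilinear estimate

We need the following case of the div-curl lemma [22]. Its proof uses an interaction functional of Bony's type [4].

**Lemma 3.2.** *Let $c$ be bounded and smooth. Let $\varphi_1,\varphi_2\ge0$ be smooth on $I\times\mathbb R$, $I=[t_0,t_1]$, integrable in $y$ together with their first derivatives, and suppose that*
$$\varepsilon\partial_t\varphi_1-\partial_y(c\varphi_1)=S_1,\qquad\varepsilon\partial_t\varphi_2+\partial_y(c\varphi_2)=S_2 .$$
*Put $\Phi_1:=\int_y^\infty\varphi_1$ and $\Phi_2:=\int_{-\infty}^y\varphi_2$. Then*
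$$
2\int_I\!\int_{\mathbb R}c\varphi_1\varphi_2\le\varepsilon\|\varphi_1(t_0)\|_{L^1}\|\varphi_2(t_0)\|_{L^1}+\int_I\!\int_{\mathbb R}(S_1\Phi_2+S_2\Phi_1).
$$

*Proof.* The nonnegative quantity $\mathcal Q:=\int_{\mathbb R}\varphi_1\Phi_2=\int_{\mathbb R}\varphi_2\Phi_1$ satisfies
$$\varepsilon\mathcal Q'=-2\int_{\mathbb R} c\varphi_1\varphi_2+\int_{\mathbb R}(S_1\Phi_2+S_2\Phi_1).$$
Integrate over $I$. ∎

**Lemma 3.3.** *If $I\subset[0,T]$ and $\beta:=\beta(I)\le1$, then*

$$
\int_I\!\int\big(|z^+|^2|Z^-|^2+|z^-|^2|Z^+|^2\big)\,\mathrm dt\le C\beta^{2/3}\mathcal E(I)+C_M\varepsilon^{1/26}.\tag{3.11}
$$

*The constant $C$ does not depend on $M$.*

*Proof.* (1) *The pressure.* Test the first equation of (1.3) with $\rho^{-1}\nabla\pi$. The term containing $\phi_t$ vanishes. Moreover,
$$\partial_1\psi=\operatorname{curl}(\psi\times\mathbf e^1),\qquad\Delta\phi=-\operatorname{curl}\operatorname{curl}\phi,\qquad\operatorname{curl}(\rho^{-1}\nabla\pi)=\nabla\rho^{-1}\times\nabla\pi .$$
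An integration by parts therefore gains one derivative:

$$\varepsilon\|\nabla\pi\|\lesssim\|\psi\|+\varepsilon\|\nabla\phi\|+\varepsilon\|F_1\| .\tag{3.12}$$

(2) *Balance laws.* For $\zeta^\pm:=a\phi\pm\psi$, system (1.3) gives
$$
\varepsilon\partial_t|\zeta^\pm|^2\mp\partial_1(c|\zeta^\pm|^2)=\zeta^\pm\cdot\big(R^\pm+2\varepsilon(\mu c\Delta\phi\pm\nu\Delta\psi)\big),
$$
where
$$R^\pm:=\mp(\partial_1c)\zeta^\pm\mp2c(\partial_1a)\phi+2\varepsilon(a_t\phi-c\nabla\pi+cF_1\pm F_2).$$
Note that $|a_t|\lesssim|u|\lesssim\Lambda^{3/2}$.

For $(\phi,\psi)=U$ we have $\varepsilon\|(F_1,F_2)\|+\varepsilon\|\nabla^2U\|\lesssim1$. For $(\phi,\psi)=V$, formulas (1.4), (3.6) and (3.7) give
$$\|(F_1,F_2)\|\lesssim\Lambda^{3/2}(\|\nabla V\|+\varepsilon\|\dot u\|)\lesssim\Lambda^{3/2}D .$$
Together with (3.12), this yields

$$
\begin{aligned}
\varepsilon\partial_t|z^+|^2-\partial_1(c|z^+|^2)&=z^+\cdot f,\\
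\varepsilon\partial_t|Z^-|^2+\partial_1(c|Z^-|^2)&=Z^-\cdot g+2\varepsilon Z^-\cdot(\mu c\Delta v-\nu\Delta h),
\end{aligned}\tag{3.13}
$$

with $\|f\|\lesssim1$ and $\|g\|\lesssim\|V\|+\varepsilon\Lambda^{3/2}D$.

(3) *The estimate on lines.* For each $x_\perp$, apply Lemma 3.2 to (3.13) with $\varphi_1=|z^+|^2$ and $\varphi_2=|Z^-|^2$. Then integrate in $x_\perp$. Since $c\ge K^{-1/2}$,
$$
\int_I\!\int|z^+|^2|Z^-|^2\,\mathrm dt\lesssim\varepsilon\|U(t_0)\|_{(\infty)}^2\|V(t_0)\|^2+J_1+J_2+J_3,
$$
where
$$
J_1:=\int_I\!\int|z^+||f|\Phi_2\,\mathrm dt,\qquad J_2:=\int_I\!\int|Z^-||g|\Phi_1\,\mathrm dt,
$$
$$
J_3:=\varepsilon\Big|\int_I\!\int\Phi_1Z^-\cdot(\mu c\Delta v-\nu\Delta h)\,\mathrm dt\Big| .
$$
The first term is $\lesssim\varepsilon\Lambda^2M^2$ by (3.6).

We have $\Phi_1\lesssim\|U\|^2_{L^2(\mathrm dx_1)}$ and $\Phi_2\lesssim\|V\|^2_{L^2(\mathrm dx_1)}$. Use Cauchy–Schwarz in $x_1$, Hölder in $x_\perp$, and (2.1). This gives
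$$
J_1\lesssim\int_I\|V\|_{(6)}^2\|U\|_{(6)}\|f\|\,\mathrm dt\lesssim\int_I\|V\|^{2/3}\|\nabla V\|^{4/3}\|\nabla U\|^{2/3}\,\mathrm dt\le\beta^{2/3}\mathcal E(I),
$$
and likewise
$$
J_2\lesssim\int_I\|\nabla U\|^{4/3}\|V\|^{1/3}\|\nabla V\|^{2/3}\big(\|V\|+\varepsilon\Lambda^{3/2}D\big)\,\mathrm dt\lesssim\beta^{4/3}\mathcal E(I)+C_M\varepsilon\Lambda^{5/2}.
$$
In the last term we used $\|\nabla U\|^{4/3}\|\nabla V\|^{2/3}\lesssim\Lambda D$.

In $J_3$ we integrate by parts:
$$
J_3\lesssim\varepsilon\int_I\!\int\big(\Phi_1(|V|+|\nabla V|)+|\nabla\Phi_1||V|\big)|\nabla V|\,\mathrm dt .
$$
The weight satisfies
$$\Phi_1\lesssim\Lambda^2,\qquad|\partial_1\Phi_1|\lesssim|U|^2,\qquad|\nabla_\perp\Phi_1|\lesssim\Lambda\|(U,\nabla U)\|_{L^2(\mathrm dx_1)} .$$
By (2.1) and (3.4), $\|(U,\nabla U)\|_{(4)}\lesssim\Lambda D^{1/2}$ and $\|V\|_{(4)}\lesssim M^{1/2}D^{1/2}$. So the spatial integral is at most a constant times
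$$
\Lambda^2D^2+\|U\|_{L^6}^2\|V\|_{L^6}\|\nabla V\|+\Lambda\|(U,\nabla U)\|_{(4)}\|V\|_{(4)}\|\nabla V\|\lesssim_M\Lambda^2D^2 .
$$
Thus $J_3\lesssim_M\varepsilon\Lambda^2$.

The pair $(z^-,Z^+)$ is treated in the same way after reversing the $x_1$-axis. Now (3.11) follows from (3.2). ∎

### 3.3. A stability estimate

**Lemma 3.4.** *There is $C_0=C_0(\mu,\nu,K)\ge1$, independent of $M$, such that $\mathcal E([0,T])\le C_0$ whenever $\varepsilon$ is small in terms of $\mu,\nu,K,M$.*

*Proof.* Test (1.3)–(1.4) with $V$. The terms of order $\varepsilon^{-1}$ cancel, and so do those containing $H\cdot\nabla$. We obtain

$$
\begin{aligned}
&\frac12\frac{\mathrm d}{\mathrm dt}\int(\rho|v|^2+|h|^2)+\mu\|\nabla v\|^2+\nu\|\nabla h\|^2\\
&\quad=\int\big((h\cdot\nabla H-\rho v\cdot\nabla u)\cdot v+(h\cdot\nabla u-v\cdot\nabla H)\cdot h\big)+\varepsilon\int(u\cdot\nabla\rho)\,\dot u\cdot v .
\end{aligned}\tag{3.14}
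$$

After integration by parts, the first integral on the right equals
$$
\int\big((\rho v_iu_j-h_iH_j)\partial_iv_j+(v_iH_j-h_iu_j)\partial_ih_j+(v\cdot\nabla\rho)(u\cdot v)\big).
$$
By (1.6), the right side of (3.14) is therefore at most a constant times
$$
\big\||z^+||Z^-|+|z^-||Z^+|\big\|\,\|\nabla V\|+\int|u||v|^2+\varepsilon\int|u|^2|\nabla u||v| .
$$

Let $I=[t_0,t_1]\subset[0,T]$ with $\beta=\beta(I)\le1$. Since $\|V\|\lesssim D_0$,
$$
\int_I\!\int|u||v|^2\,\mathrm dt\lesssim\int_I\|\nabla U\|\|V\|\,D_0^{1/2}\|\nabla V\|^{1/2}\,\mathrm dt\lesssim\beta\,\mathcal E(I)^{3/4}.
$$
Also,
$$\varepsilon\int|u|^2|\nabla u||v|\lesssim\varepsilon\|\nabla U\|^3\|\nabla V\|\lesssim\varepsilon\Lambda^2D^2 .$$
With Lemma 3.3 we arrive at
$$
\mathcal E(I)\le C\|V(t_0)\|^2+C\beta^{1/3}\big(1+\mathcal E(I)\big)+C_M\varepsilon^{1/52}.
$$

Choose $\beta_0\in(0,1]$ with $C\beta_0^{1/3}\le1/2$, and take $\varepsilon$ so small that $C_M\varepsilon^{1/52}\le1/2$. Then
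$$\mathcal E(I)\le2C\|V(t_0)\|^2+2\qquad\text{whenever }\beta(I)\le\beta_0 .$$
By (3.1), the interval $[0,T]$ splits into such intervals, and their number is bounded in terms of $\mu,\nu,K$. Moreover $\|V(0)\|\lesssim1$ by (3.10) and (2.5). Iteration proves the lemma. ∎

From now on we fix $M:=2C_0^{1/2}$. Dependence on $M$ is then absorbed in the symbol $\lesssim$.

### 3.4. An estimate for second derivatives

**Lemma 3.5.** *The left side of (3.4) is $\lesssim\varepsilon^{1/39}\ell^2\Lambda^4$.*

*Proof.* Apply $\partial^\alpha$, $|\alpha|=2$, to the equations for $u$ and $H$ in (1.2). Test with $\partial^\alpha U$ and sum over $\alpha$. The terms $\varepsilon^{-1}\partial_1$ and the leading transport terms cancel. The commutators obey
$$|[\partial^\alpha,\rho]\dot u|\lesssim|\nabla\rho||\nabla\dot u|+|\nabla^2\rho||\dot u| ,$$
and those coming from the quadratic terms are bounded by $C|\nabla U||\nabla^2U|$.

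Let $E_2:=\sum_{|\alpha|=2}\int(\rho|\partial^\alpha u|^2+|\partial^\alpha H|^2)$. By (2.4), (3.5), (3.6) and (3.7),
$$
\begin{aligned}
E_2'+C^{-1}\|\nabla^3U\|^2&\lesssim\int|\nabla U||\nabla^2U|^2+\ell^2\Lambda^{1/3}\|\dot u\|_{H^1}\|\nabla^2u\|\\
&\lesssim D\|\nabla^2U\|\|\nabla^3U\|+\varepsilon^{-1}\ell^2\Lambda^{4/3}D^2 .
\end{aligned}
$$
Young's and Gronwall's inequalities bound the left side of (3.4) by $C(1+\varepsilon^{-1}\ell^2\Lambda^{4/3})$. Now use (3.2). ∎

### 3.5. An estimate for the density

Let $\mathcal R:=(\eta-\mathcal A)^{-1}\mathbb P$, where $\mathbb P$ acts on both members of a pair of vector fields. Put $\kappa:=\varepsilon^{1/2}\ell$. Lemma A.1 shows that

$$
\|\mathcal Rf\|_\infty\lesssim\kappa\|f\|,\qquad\|\nabla\mathcal Rf\|_\infty\lesssim\kappa\|f\|_*,\qquad\|\nabla^2\mathcal Rf\|_{L^q}\lesssim\|f\|_{L^q}\quad(q=3,6).\tag{3.15}
$$

**Lemma 3.6.** *For small $\varepsilon$, we have $\|\nabla\rho\|_\infty\le2K$ and $\|\nabla^2\rho\|_{L^3+L^\infty}\lesssim\ell\Lambda^{1/3}$ on $[0,T]$.*

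*Proof.* (1) *The corrector.* Define
$$W:=(\rho u,H),\qquad N:=\big(H\cdot\nabla H-u\cdot\nabla(\rho u),\ H\cdot\nabla u-u\cdot\nabla H\big).$$
Equation (1.5) reads $\mathbb PW_t=\mathcal AU+\mathbb PN$. Hence

$$U=-\partial_t\mathcal RW+\mathcal R(\eta U+N).\tag{3.16}$$

Let $\xi$ and $b$ be the velocity components of $-\mathcal RW$ and $\mathcal R(\eta U+N)$. Then

$$u=(\partial_t+u\cdot\nabla)\xi+w,\qquad w:=b-u\cdot\nabla\xi .\tag{3.17}$$

We have $|\nabla W|\lesssim|U|+|\nabla U|$, $|N|\lesssim|U|(|U|+|\nabla U|)$ and $\eta\le D^2$. Thus (3.15) and Lemma 3.1 give

$$
\|\nabla\xi\|_\infty\lesssim\kappa\min\{\Lambda,\ell D\},\qquad\|\nabla^2\xi\|_\infty\lesssim\kappa\Lambda D,\qquad\|\nabla^2\xi\|_{L^3}\lesssim\Lambda^{1/3},\tag{3.18}
$$

and
$$
\|\nabla b\|_\infty\lesssim\kappa\ell\Lambda D^2,\qquad
\|\nabla^2b\|_{L^3}\lesssim\eta\|U\|_{L^3}+\|U\|_\infty\|\nabla U\|_{L^3}+\|U\|_{L^6}^2\lesssim\ell\Lambda^{1/3}D^2 .
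$$
With (3.9), it follows that $\|\nabla w\|_\infty\lesssim\kappa\ell^2\Lambda D^2$.

To estimate $\nabla^2w$, split $\nabla W=(\rho\nabla u,\nabla H)+(u\otimes\nabla\rho,0)$. Apply (3.15) with $q=3$ to the first part and with $q=6$ to the second. This gives
$$\big\||u||\nabla^3\xi|\big\|_{L^3}\lesssim\|U\|_\infty\|\nabla U\|_{L^3}+\|U\|_{L^6}^2\lesssim\ell\Lambda^{1/3}D^2 .$$
Next, $\|\nabla^2u\|_{L^3}\lesssim\Lambda^{3/2}D$ by (2.2). So (3.18), (3.8) and (3.2) give
$$
\|\nabla^2u\|_{L^3}\|\nabla\xi\|_\infty+\|\nabla u\|_{L^3}\|\nabla^2\xi\|_\infty\lesssim\kappa\ell\Lambda^{3/2}D^2\lesssim\Lambda^{1/3}D^2 .
$$
Altogether,

$$
\vartheta:=\sup_{[0,T]}\|\nabla\xi\|_\infty+\int_0^T\|\nabla w\|_\infty\,\mathrm dt\lesssim\varepsilon^{3/26}\ell^3,\qquad\int_0^T\|\nabla^2w\|_{L^3}\,\mathrm dt\lesssim\ell\Lambda^{1/3}.\tag{3.19}
$$

(2) *The flow.* Let $X(t,y)$ be the flow of $u$. It preserves volume, and (3.17) gives

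$$
X(t,y)=y+\xi(t,X(t,y))-\xi(0,y)+\int_0^tw(s,X(s,y))\,\mathrm ds .\tag{3.20}
$$

Differentiate once. Then $G:=\sup_{[0,T]}\|\nabla X-\mathrm{Id}\|_\infty$ satisfies $G\le\vartheta(2+G)$. So $G\le1/2$ for small $\varepsilon$.

Differentiate twice. The terms containing $\nabla^2X$ on the right have total coefficient $O(\vartheta)$ and can be absorbed. Hence
$$
\sup_{[0,T]}\|\nabla^2X\|_{L^3}\lesssim\sup_{[0,T]}\|\nabla^2\xi\|_{L^3}+\int_0^T\|\nabla^2w\|_{L^3}\,\mathrm dt\lesssim\ell\Lambda^{1/3}.
$$

Finally, $\rho(t,X(t,y))=\rho^0(y)$ implies
$$
|\nabla\rho\circ X|\le2|\nabla\rho^0|,\qquad|\nabla^2\rho\circ X|\lesssim|\nabla^2\rho^0|+|\nabla^2X| .
$$
This proves the lemma. ∎

### 3.6. Extension to all times

For small $\varepsilon$, the bounds (3.3)–(3.5) hold strictly at $t=0$, and Lemmas 3.4–3.6 improve each of them by a factor $1/2$. By continuity they hold for all $T<\min\{T^*,\eta^{-1}\}$. Proposition B.1 then shows that $T^*>\eta^{-1}$. In particular, (2.6) holds on $[0,\eta^{-1}]$.

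Since $\|U_t\|\lesssim\varepsilon^{-1}D_0$ and $\eta^{-1}=\varepsilon^{-3}$, there is $t_0\in[0,\eta^{-1}]$ with

$$\|U_t(t_0)\|^2+\|\nabla U(t_0)\|^2\lesssim\varepsilon .\tag{3.21}$$

After $t_0$ we use a small-data argument of standard type (compare [8]). It needs no derivative of $\rho$.

By (1.5), (2.2) and the symbol bound (A.1) with $\eta=0$,
$$
\|\nabla^2U\|+\varepsilon^{-1}\|\partial_1U\|\lesssim\|U_t\|+\|\nabla U\|^{3/2}\|\nabla^2U\|^{1/2}.
$$
Also $\|\nabla U\|^2\lesssim\|\nabla^2U\|$ by (3.1). So there is $\delta_0=\delta_0(\mu,\nu,K)\in(0,1)$ such that, as long as $\|\nabla U\|\le\delta_0$,

$$\|\nabla U\|^2+\|\nabla^2U\|+\varepsilon^{-1}\|\partial_1U\|\lesssim\|U_t\| .\tag{3.22}$$

Let $Y:=\int(\rho|u_t|^2+|H_t|^2)$. Divide (3.14) by $\varepsilon^2$, and write its last term as $-\int\rho u\cdot\nabla(\dot u\cdot u_t)$. Hölder's and Sobolev's inequalities give
$$
Y'+C^{-1}\|\nabla U_t\|^2\lesssim\|\nabla U\|\|U_t\|^{1/2}\|\nabla U_t\|^{3/2}+\|\nabla U\|^2\|\nabla^2U\|\|\nabla U_t\| .
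$$
Under (3.22), this implies
$$Y'+(2C)^{-1}\|\nabla U_t\|^2\lesssim\|\nabla U\|^4\,Y .$$
Now $\|\nabla U\|^4\le\|\nabla U\|^2$ is integrable by (3.1). Hence, by (3.21),
$$Y(t)+\int_{t_0}^t\|\nabla U_t\|^2\,\mathrm ds\lesssim\varepsilon .$$
Then (3.22) gives $\|\nabla U\|^2\lesssim\varepsilon^{1/2}$. For small $\varepsilon$, therefore, $\|\nabla U\|$ never reaches $\delta_0$ after $t_0$. Proposition B.1 yields $T^*=\infty$, and (2.6) holds for all times.

### 3.7. General data and uniqueness

Let the data satisfy only (2.5). Take mollifiers $j_n$ and a cutoff $\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\chi=1$ near the origin. Put
$$U_n^0:=j_n*U^0,\qquad\rho_n^0:=1+\chi(x/n)(j_n*\rho^0-1).$$
These data are smooth, and they satisfy (2.5) with $K$ replaced by a fixed multiple of $K$. For $\varepsilon\le\varepsilon_0$ they generate global solutions obeying (2.6).

Fix $\varepsilon$ and a bounded time interval. By the first step in the proof of Proposition B.1, the $\rho_n$ are uniformly Lipschitz and the $U_n$ are bounded in $L^2H^3$. By the Arzelà–Ascoli and Aubin–Lions theorems, a subsequence converges: $\rho_n$ locally uniformly, and $U_n$ in $C_tH^1_{\rm loc}$. The limit is a strong solution, and it satisfies (2.6) by lower semicontinuity.

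Let $(\rho,U)$ and $(\tilde\rho,\tilde U)$ be strong solutions with the same data. Denote their difference by $(\delta\rho,\delta U)$. Since $(\partial_t+\tilde u\cdot\nabla)\delta\rho=-\delta u\cdot\nabla\rho$, we have
$$\|\delta\rho(t)\|\le\int_0^t\|\nabla\rho\|_\infty\|\delta u\|\,\mathrm ds .$$
The energy estimate for the difference gives
$$
\frac{\mathrm d}{\mathrm dt}\int(\tilde\rho|\delta u|^2+|\delta H|^2)\le C\|\nabla U\|_\infty\|\delta U\|^2+C\|\dot u\|_{L^3}^2\|\delta\rho\|^2 .
$$
Both coefficients are locally integrable in time. Gronwall's inequality shows that the solutions coincide. Theorem 2.1 is proved. ∎

## 4. Proof of Theorem 2.2

By Section 3.7 it suffices to consider smooth data. All estimates of Sections 3.1–3.5 then hold on $[0,\varepsilon^{-3}]$. The bound for $\nabla\rho$ is in Lemma 3.6.

The term $N$ is the divergence of a quantity bounded by $C|U|^2$. Hence (3.15) and (3.9) give
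$$
\|\mathcal RW\|_\infty\lesssim\kappa,\qquad\|\mathcal R(\eta U+N)\|_\infty\lesssim\kappa\big(\eta+\|U\|_\infty\|U\|_*\big)\lesssim\kappa\ell^2D^2 .
$$
Integrating (3.16) in time, we get $\|\int_0^tU\,\mathrm ds\|_\infty\lesssim\kappa\ell^2$.

By (3.9) and (3.18), also $\|w\|_\infty\lesssim\kappa\ell^2D^2$. So (3.20) gives $|X(t,y)-y|\lesssim\kappa\ell^2$. Since $\rho\circ X=\rho^0$ and $\rho^0$ is Lipschitz, (2.7) follows.

Finally, (2.7) shows that $U\to0$ in the sense of distributions, and $U$ is bounded in $L^2(0,T;H^1)$. This gives the weak convergence. ∎

## 5. Proof of Theorem 2.3

We use the torsional waves associated with phase mixing [12]. Let $r:=|x_\perp|$ and $\mathbf e_\theta:=(0,-x_3,x_2)/r$. Take a smooth positive function $\varrho(r)$ that is constant near $0$ and near infinity. Take $\varphi\in C_c^\infty(\mathbb R\times(0,\infty))$ with $\varrho'\partial_1\varphi\not\equiv0$. Set
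$$\rho^0=\varrho(r),\qquad u^0=\varphi(x_1,r)\mathbf e_\theta,\qquad H^0=\sqrt\varrho\,u^0 .$$

By (2.6), the functions $U(\varepsilon\tau)$ are bounded in $L^\infty L^2$, together with their $\tau$- and $x_1$-derivatives. Along a subsequence they converge weakly in $L^2$, for each $\tau$, to a limit $(\bar u,\bar H)$ with the same bounds.

Multiply (1.5) by $\varepsilon$. The viscous and quadratic terms are then $O(\varepsilon^{1/26})$ in $L^2$, and $\rho\to\rho^0$ uniformly by (2.7). Thus
$$\mathbb P(\rho^0\bar u_\tau)=\partial_1\bar H,\qquad\bar H_\tau=\partial_1\bar u .$$
This linear system conserves $\int(\rho^0|\bar u|^2+|\bar H|^2)$, so its divergence-free solution is unique. Direct substitution shows that it is
$$\bar u=\varphi\big(x_1+\tau\varrho(r)^{-1/2},r\big)\mathbf e_\theta,\qquad\bar H=\sqrt\varrho\,\bar u .$$
Hence the whole family converges. By weak lower semicontinuity,
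$$
\liminf_{\varepsilon\to0}\|\nabla u(\varepsilon\tau)\|\ge\|\partial_r\bar u(\tau)\|\ge\tau\big\|(\varrho^{-1/2})'\partial_1\varphi\big\|-\|\partial_r\varphi\| .
$$
Since $\tau$ is arbitrary, the theorem follows. ∎

## Appendix A. Estimates for the resolvent

**Lemma A.1.** *For $\eta=\varepsilon^3$ and $\varepsilon\le1/e$, the bounds (3.15) hold.*

*Proof.* On each pair of components, $\eta-\mathcal A$ has the symbol
$$
S(k)=\begin{pmatrix}\eta+\mu|k|^2&-\mathrm ik_1/\varepsilon\\-\mathrm ik_1/\varepsilon&\eta+\nu|k|^2\end{pmatrix},\qquad
\det S=(\eta+\mu|k|^2)(\eta+\nu|k|^2)+\frac{k_1^2}{\varepsilon^2}.
$$
Put $\omega:=\eta+|k|^2+|k_1|/\varepsilon$. Then $\det S$ is comparable to $\omega^2$, and therefore

$$|S^{-1}|\lesssim\omega^{-1}.\tag{A.1}$$

The first bound in (3.15) follows from Cauchy–Schwarz and
$$
\int_{\mathbb R^3}\frac{\mathrm dk}{\omega^2}=\pi\int_{\mathbb R}\frac{\mathrm dk_1}{\eta+k_1^2+|k_1|/\varepsilon}\lesssim\varepsilon\ell .
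$$

For $|\gamma|\le3$ we have $|k^\gamma\partial_k^\gamma S|\lesssim\omega$. Hence $|k^\gamma\partial_k^\gamma(k_ik_jS^{-1})|\lesssim1$. The third bound follows from the Marcinkiewicz multiplier theorem [21, Chapter IV, §6] and the boundedness of $\mathbb P$ on $L^q$.

For the second bound, let $m_\lambda$ be the symbol of $\nabla\mathcal R$ localized smoothly to $|k|\sim\lambda$, and let $\mathcal K_\lambda$ be its kernel. On this shell,
$$|\nabla_{k_\perp}S|\lesssim\lambda,\qquad|\nabla^2_{k_\perp}S|\lesssim1,\qquad|S^{-1}|\lesssim\lambda^{-2}.$$
It follows that
$$|(\lambda\nabla_{k_\perp})^jm_\lambda|\lesssim\lambda\,(\eta+\lambda^2+|k_1|/\varepsilon)^{-1}\qquad(j\le2).$$
By Cauchy–Schwarz in $x_\perp$ and Plancherel's theorem,
$$
\begin{aligned}
\big\|\,\|\mathcal K_\lambda\|_{L^1(\mathrm dx_\perp)}\big\|_{L^2(\mathrm dx_1)}
&\lesssim\lambda^{-1}\|(1+\lambda^2|x_\perp|^2)\mathcal K_\lambda\|\\
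&\lesssim\lambda\Big(\int_{|k_1|\lesssim\lambda}\frac{\mathrm dk_1}{(\eta+\lambda^2+|k_1|/\varepsilon)^2}\Big)^{1/2}
\lesssim\min\Big\{\frac{\varepsilon^{1/2}\lambda}{(\eta+\lambda^2)^{1/2}},\ \lambda^{-1/2}\Big\}.
\end{aligned}
$$
The left side bounds the norm of convolution with $\mathcal K_\lambda$ from $\|\cdot\|_*$ to $L^\infty$. Summing over dyadic $\lambda$ gives $C\varepsilon^{1/2}\ell$. ∎

## Appendix B. Local smooth solutions

**Proposition B.1.** *Fix $\varepsilon>0$. Let $\inf\rho^0>0$ and $\rho^0-1,U^0\in H^\infty$, with $u^0,H^0$ divergence-free. Then (1.2) has a unique maximal solution with $(\rho-1,U,\nabla p)\in C^\infty([0,T^*);H^\infty)$. If $T^*<\infty$, then*

$$\sup_{t<T^*}\|U\|_{H^2}+\int_0^{T^*}\|U_t\|_{H^1}^2\,\mathrm dt=\infty.\tag{B.1}$$

*Proof.* Local existence and uniqueness are classical without a background field; see [9] for the Navier–Stokes part and [2, 7] for MHD. The two additional terms $\varepsilon^{-1}\partial_1H$ and $\varepsilon^{-1}\partial_1u$ are linear and of first order, with constant coefficients. For fixed $\varepsilon$, the usual iteration is unaffected by them.

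Suppose that the quantity in (B.1) is finite on a bounded interval. In this proof constants may depend on $\varepsilon$.

*First step.* Solving (1.5) for $\Delta U$ gives $\nabla^2U\in L^2L^6$. Thus $\nabla U\in L^2L^\infty$, and so $\nabla\rho\in L^\infty L^\infty$. Differentiating (1.5) then gives $U\in L^2H^3$. These bounds depend only on $\mu,\nu,\varepsilon$, the length of the interval, the quantity in (B.1), $\inf\rho^0$ and $\|\rho^0\|_{W^{1,\infty}}$.

*Second step.* The transport equation now gives $\rho-1\in L^\infty H^3$. Suppose that $\rho-1\in L^\infty H^m$ for some $m\ge3$. The momentum equation and the elliptic estimate for $p$ give $\|\dot u\|_{H^{m-2}}\le C\|U\|_{H^m}$. Consequently
$$\|[\partial^\alpha,\rho]\dot u\|_{H^{-1}}\le C\|U\|_{H^m}\qquad(|\alpha|\le m).$$
The $H^m$ energy estimate yields $U\in L^\infty H^m\cap L^2H^{m+1}$. The transport equation then yields $\rho-1\in L^\infty H^{m+1}$. By induction all Sobolev norms stay bounded, and the solution can be continued. ∎
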